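\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newdefinition{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ff}{\mathsf f}
\newcommand{\sg}{\mathsf g}
\newcommand{\mC}{m_{\mathrm C}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\begin{frontmatter}
\title{On the Magnetic Rayleigh--Taylor Problem at the\\ Critical Field Strength in Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Rayleigh--Taylor problem for a viscous, non-resistive magnetohydrodynamic fluid in a three-dimensional bounded domain with non-slip walls. Jiang and Jiang showed that the linearized incompressible problem is unstable below a critical field strength and stable above it. We settle the critical case. In any bounded $C^2$ domain the linearized velocity still decays, but the magnetic field can be unbounded in $L^2$. In spite of this, in every smooth uniformly convex domain and for every direction of the field, the critical equilibrium is \emph{nonlinearly} asymptotically stable under smooth frozen-in perturbations, with any prescribed algebraic rate. Nonlinear stability thus holds if and only if the field is at least critical. We also compute the critical number from the chords of the domain. For the compressible (Parker) problem we find the threshold explicitly and prove nonlinear stability at the threshold, under a condition that always holds for analytic data.
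\end{abstract}
\end{frontmatter}

\section{Introduction}

A nonhomogeneous, incompressible, viscous and perfectly conducting fluid in a bounded domain $\Omega\subset\R^3$ is governed by
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
\rho_t+\dv(\rho v)=0,\\
\rho(v_t+v\cdot\nabla v)+\nabla(p+\lambda_0|M|^2/2)=\mu\Delta v+\lambda_0M\cdot\nabla M-\rho ge_3,\\
M_t+v\cdot\nabla M=M\cdot\nabla v,\\
\dv v=\dv M=0,\qquad v|_{\partial\Omega}=0 .
\end{array}\right.
\end{equation}
Here $\rho,v,p,M$ are the density, velocity, pressure and magnetic field, and $\mu,\lambda_0,g$ are positive constants. Fix a unit vector $e$, a number $m$, and a profile $\bar\rho=\bar\rho(x_3)\in C^1(\bar\Omega)$ with
\begin{equation}\label{rt}
\inf_\Omega\bar\rho>0,\qquad \bar\rho'>0\ \text{ somewhere in }\Omega .
\end{equation}
Then $(\bar\rho,0,me)$ is a Rayleigh--Taylor (RT) equilibrium, with hydrostatic pressure $\bar p$. Writing $\partial_e=e\cdot\nabla$, the linearized equations are
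\begin{equation}\label{lin}
\left\{\begin{array}{l}
\varrho_t+\bar\rho'u_3=0,\qquad N_t=m\partial_eu,\\
\bar\rho u_t+\nabla q=\mu\Delta u+\lambda_0m\partial_eN-g\varrho e_3,\\
\dv u=\dv N=0,\qquad u|_{\partial\Omega}=0 .
\end{array}\right.
\end{equation}
For $e=e_1$ and $e=e_3$, Jiang and Jiang \cite[Theorem 2.1]{JJ15} introduced the critical number
\begin{equation}\label{mc}
\mC^2=\sup_{0\neq w\in H^1_0,\ \dv w=0}\ \frac{g\int\bar\rho'w_3^2\,dx}{\lambda_0\int|\partial_ew|^2\,dx}.
\end{equation}
They proved that \eqref{lin} has a growing mode if $|m|<\mC$. If $|m|>\mC$, they proved that $u\to0$ while $(\varrho,N)$ stays bounded in $L^2$. At $|m|=\mC$ they obtained only a bound for $u_t$, and they left the nonlinear problem open \cite[Remarks 2.5 and 2.6]{JJ15}.

We recall what is known about the nonlinear problem. Between two parallel walls transversal to the field, Jiang and Jiang \cite{JJ18} proved stability above the critical number and instability below it; see also \cite{JJ19}. Wang \cite{W19} treated two layers separated by an interface, Tan and Wang \cite{TW} the problem without gravity, and Jiang, Jiang and Zhao \cite{JJZ} a horizontal field in a two-dimensional layer with velocity damping. These works concern flat walls, and their stability criteria are strict inequalities, which make the potential energy coercive.

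Our first aim is to decide the case $|m|=\mC$. There coercivity is lost, and we show that the $L^2$ bound of \cite{JJ15} really fails (Theorem \ref{T1}). Our main result is that the nonlinear problem is nevertheless stable at this strength, in every smooth uniformly convex domain (Theorem \ref{T2}).

Our second aim concerns the compressible model. In \eqref{mhd} we drop $\dv v=0$, add $\mu_0\nabla\dv v$ ($\mu_0\ge0$) to the right side of the second equation and $-M\dv v$ to that of the third, and take $p=p(\rho)=A\rho^\gamma$ with $A>0$, $\gamma\ge1$. The equilibrium is $(\bar\rho,0,m_{\rm c}(x_3)e_1)$, where $\bar\rho$ and $|m_{\rm c}|$ are positive on $\bar\Omega$ and
\begin{equation}\label{ceq}
\big(p(\bar\rho)+\lambda_0m_{\rm c}^2/2\big)'=-g\bar\rho .
\end{equation}
This is the Parker problem. Theorem 2.2 of \cite{JJ15} gives a variational criterion for its linearization, but no critical number. Nonlinear stability under a strict criterion was later proved in a vertical strip \cite{JJP}. We make the criterion explicit in any bounded domain and treat the marginal nonlinear problem in convex domains (Theorem \ref{T3}).

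Section \ref{S2} states the results. Section \ref{S3} computes the thresholds and treats the linear critical case. Section \ref{S4} contains the nonlinear proofs.

\section{Main results}\label{S2}

Integrals and function spaces are over $\Omega$ unless indicated, $(\cdot,\cdot)$ is the $L^2$ product, and $H^1_\sigma=\{w\in H^1_0:\dv w=0\}$. A quadratic form and the associated Hermitian form are denoted by the same letter. Constants in $\lesssim$ may depend on $\Omega$, the equilibrium, the physical parameters and the regularity indices.

A \emph{chord} is a connected component $I$ of the intersection of $\Omega$ with a line parallel to the equilibrium field. We write points as $z+re$ with $z\in e^\perp$. The incompressible and compressible models are called Case I and Case II.

\subsection{Incompressible case}

In Case I we put $V=H^1_\sigma$ and
\[
a(w)=\int(\lambda_0m^2|\partial_ew|^2-g\bar\rho'|w_3|^2),\qquad d(w)=\mu\int|\nabla w|^2,
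\]
\[
\qq_I(\psi)=\int_I(\lambda_0m^2|\psi'|^2-g\bar\rho'|\psi|^2)\,dr .
\]

\begin{thm}\label{T1}
Let $\Omega$ be a bounded $C^2$ domain, let $e$ be any unit vector, and assume \eqref{rt}.
\begin{enumerate}
\item[(1)] The critical number is determined by the chords:
\begin{equation}\label{chord}
\mC^2=\sup_I\ \sup_{0\ne\psi\in H^1_0(I)}\frac{g\int_I\bar\rho'\psi^2\,dr}{\lambda_0\int_I|\psi'|^2\,dr}.
\end{equation}
\item[(2)] Let $|m|=\mC$. If $u_0\in H^1_\sigma\cap H^2$, $(\varrho_0,N_0,\partial_eN_0)\in L^2$ and $\dv N_0=0$, the solution of \eqref{lin} satisfies $\|u(t)\|_{H^1}+\|u_t(t)\|_{L^2}\to0$. However, for some $\varrho_0\in L^2$ the solution with data $(\varrho_0,0,0)$ has $\sup_t\|N(t)\|_{L^2}=\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
For a horizontal field, \eqref{chord} reads $\mC=\pi^{-1}\sup_I|I|(g\max\{\bar\rho'|_I,0\}/\lambda_0)^{1/2}$. If $\bar\rho'$ is constant, $\mC$ is proportional to the length of the longest chord. In a ball of radius $R$ it then equals $(2R/\pi)(g\bar\rho'/\lambda_0)^{1/2}$ for every $e$.
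\end{rem}

As in \cite{JJ18,TW,W19}, we consider nonlinear perturbations that are frozen into the fluid. Let $\zeta(y,t)=y+\eta(y,t)$ be the flow map, $J=\det\nabla\zeta$ and $\mathcal A=J(\nabla\zeta)^{-\rm T}$. We set
\[
\rho\circ\zeta=\bar\rho,\qquad v\circ\zeta=\eta_t,\qquad M\circ\zeta=m\partial_e\zeta,
\]
and $q=(p-\bar p+\lambda_0(|M|^2-m^2)/2)\circ\zeta$. Then \eqref{mhd} becomes
\begin{equation}\label{LI}
\left\{\begin{array}{l}
\bar\rho\eta_{tt}=\dv(\mu\nabla\eta_t\mathcal A^{\rm T}\mathcal A-q\mathcal A)+\lambda_0m^2\partial_e^2\eta+g(\bar\rho(\zeta_3)-\bar\rho(y_3))e_3,\\
J=1,\qquad \eta|_{\partial\Omega}=0,\qquad (\eta,\eta_t)|_{t=0}=(\eta_0,u_0).
\end{array}\right.
\end{equation}
If $\eta$ is small in $C^1$, then $\zeta$ is a diffeomorphism of $\bar\Omega$, and one recovers a solution of \eqref{mhd}.

The equations determine $\eta^{(i)}=\partial_t^i\eta|_{t=0}$ and $q^{(i)}=\partial_t^iq|_{t=0}$ recursively. At each step $q^{(i)}$ solves the Neumann problem given by the constraint and by the normal component of the boundary condition. The data are \emph{compatible to order $i_0$} if $J=1$ and $J_t=0$ at $t=0$, and $\eta^{(i)}|_{\partial\Omega}=0$ for $0\le i\le i_0$. A domain is \emph{uniformly convex} if its principal curvatures are positive.

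\begin{thm}\label{T2}
Let $\Omega$ be a bounded, $C^\infty$, uniformly convex domain, let $e$ be any unit vector, and let $\bar\rho\in C^\infty(\bar\Omega)$ satisfy \eqref{rt}. Fix an integer $j\ge9$.
\begin{enumerate}
\item[(1)] If $|m|<\mC$, the equilibrium is nonlinearly unstable. There are $\Lambda>0$ and a solution of the equations in \eqref{LI} on $(-\infty,0]$ such that $\eta_t(\cdot,0)\neq0$ and
\[
\|(\eta,q)\|_{C^j([t-1,t]\times\bar\Omega)}\le Ce^{\Lambda t}\qquad(t\le0).
\]
\item[(2)] If $|m|\ge\mC$, equality included, there are integers $i_0,n_0$ and constants $\delta,C>0$ with the following property. For all data compatible to order $i_0$ with $\|(\eta_0,u_0)\|_{H^{n_0}}\le\delta$, problem \eqref{LI} has a global classical solution, unique up to adding a function of $t$ to $q$, and
\begin{equation}\label{decay}
\|(\eta,q)\|_{C^j([t,t+1]\times\bar\Omega)}\le C(1+t)^{-j}\|(\eta_0,u_0)\|_{H^{n_0}}\qquad(t\ge0).
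\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The proof also allows any small smooth body force supported in $0<t<1$. Applied to the fluid at rest, such forces produce compatible data at $t=1$. The frozen-in class is natural at the threshold, since weakening the field by an arbitrarily small amount gives an unstable equilibrium. We do not treat general perturbations of $\rho$ and $M$, nor the nonlinear problem in non-convex domains.
\end{rem}

We outline the proof of (2). At the threshold, $a$ almost vanishes on vertical displacements that oscillate rapidly across the critical chords. Such displacements cannot respect incompressibility and the curved wall without some cost in energy. We turn this into a compactness estimate one derivative below the energy level (Proposition \ref{compact}). This is just enough to absorb the commutators in higher-order estimates, in the manner of Kohn and Nirenberg \cite{KN}.

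Those estimates must also hold where the field is tangent to the wall. We map $\Omega$ onto a ball, keeping the field lines straight, and measure regularity by polynomial degree. That polynomial degree is compatible with incompressibility in an ellipsoid is known from the theory of inertial modes \cite{BR,CV}. Finally, a growing high norm is balanced against a decaying low norm, as in the two-tier method of Guo and Tice \cite{GT}.

\subsection{Compressible case}

Now $e=e_1$ and $V=H^1_0$. Define the following functions of $x_3$:
\[
\alpha=\bar\rho p'(\bar\rho),\quad \beta=\lambda_0m_{\rm c}^2,\quad c=\frac{g\bar\rho}{\alpha},\quad \kappa=\frac{g\bar\rho}{\alpha+\beta},
\]
\[
S=g\bar\rho'+g\bar\rho c,\qquad T=g\bar\rho'+g\bar\rho\kappa<S .
\]
Let $\theta=\partial_2w_2+\partial_3w_3$, and let $\br\psi$ denote the mean over a chord. Put
\begin{align*}
a(w)&=\int\big(\alpha|\dv w-cw_3|^2-S|w_3|^2+\beta(|\partial_1w_2|^2+|\partial_1w_3|^2+|\theta|^2)\big),\\
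d(w)&=\int(\mu|\nabla w|^2+\mu_0|\dv w|^2),\\
\qq_I(\psi)&=\int_I\big(\beta|\psi'|^2-S|\psi|^2+(S-T)|\br\psi|^2\big)\,dr .
\end{align*}
The form $a$ is $-E_{\rm c}$ in the notation of \cite{JJ15}, where linear instability is shown to occur when $a$ takes a negative value. We define the \emph{critical length} by
\[
L_{\rm c}(x_3)=\infty\ \text{ if }S\le0,\qquad L_{\rm c}(x_3)=2\vartheta\sqrt{\beta/S}\ \text{ if }S>0 .
\]
Here $\vartheta=\pi$ if $T\le0$. If $T>0$, then $\vartheta$ is the root in $(\pi/2,\pi)$ of
\begin{equation}\label{root}
(S-T)\sin\vartheta+T\vartheta\cos\vartheta=0 .
\end{equation}
In Lagrangian coordinates, $\rho\circ\zeta=\bar\rho/J$ and $M\circ\zeta=\mathsf b:=m_{\rm c}\partial_1\zeta/J$. With $\mathsf E=\nabla\eta_t(\nabla\zeta)^{-1}$, the equations are
\begin{equation}\label{LII}
\begin{gathered}
\bar\rho\eta_{tt}=\dv(\mathbb T\mathcal A)-g\bar\rho e_3,\qquad\eta|_{\partial\Omega}=0,\\
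\mathbb T=\mu\mathsf E+\lambda_0\mathsf b\otimes\mathsf b+\big(\mu_0\operatorname{tr}\mathsf E-p(\bar\rho/J)-\lambda_0|\mathsf b|^2/2\big)\mathrm{Id}.
\end{gathered}
\end{equation}
There is no $q$, and compatibility only means $\eta^{(i)}|_{\partial\Omega}=0$ for $i\le i_0$.

\begin{thm}\label{T3}
Assume \eqref{ceq}.
\begin{enumerate}
\item[(1)] In any bounded domain, $a\ge0$ on $H^1_0$ if and only if every chord $I$ satisfies $|I|\le L_{\rm c}$ at its height.
\item[(2)] Let $\Omega$ be as in Theorem \ref{T2} and let the equilibrium be smooth. If some chord has $|I|>L_{\rm c}$, conclusion (1) of Theorem \ref{T2} holds for \eqref{LII}. Conclusion (2) holds for \eqref{LII} if $|I|\le L_{\rm c}$ for all chords and the set of $(x_2,x_3)$ where $|I|=L_{\rm c}$ contains no vertical segment.
\end{enumerate}
\end{thm}

\begin{rem}
The last condition is automatic if $\partial\Omega$ and $\bar\rho$ are real analytic. Indeed, the determinant of the boundary value problem for the kernel of $\qq_I$ is then analytic in $(x_2,x_3)$. It does not vanish on short chords, so it cannot vanish on a segment. We leave open the marginal smooth equilibria that violate the condition.
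\end{rem}

\begin{rem}
Testing the energy principle \cite{BFKK} with short transverse wavelengths is a classical device of plasma physics; see Newcomb \cite{Ne}, and Zweibel and Bruhwiler \cite{ZB} for the line-tied Parker problem in a plane-parallel medium. Section \ref{S31} adapts it to arbitrary bounded domains.
\end{rem}

\section{The thresholds and the linear critical case}\label{S3}

\subsection{Reduction to chords}\label{S31}

In both cases, for $w\in C_c^\infty(\Omega)^3$,
\begin{equation}\label{sos}
a(w)=\int_{e^\perp}\sum_{I\subset z+\R e}\qq_I(w_3)\,dz+\mathcal R(w),\qquad\mathcal R(w)\ge0 .
\end{equation}
In Case I, $\mathcal R(w)=\lambda_0m^2\|\partial_e(w_1,w_2)\|_{L^2}^2$. In Case II, with $f^\circ=f-\br f$,
\begin{equation}\label{R}
\begin{split}
\mathcal R(w)=\int\big(&\beta|\partial_1w_2|^2+\alpha|\partial_1w_1+\theta^\circ-cw_3^\circ|^2\\
&+\beta|\theta^\circ|^2+(\alpha+\beta)|\br\theta-\kappa\br{w_3}|^2\big).
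\end{split}
\end{equation}
To see this, split $\theta$ and $\dv w-cw_3$ into chord means and fluctuations. Then use $\br{\partial_1w_1}=0$ and
\[
\alpha|x-cy|^2+\beta|x|^2=(\alpha+\beta)|x-\kappa y|^2+(S-T)|y|^2 .
\]

\begin{lem}\label{red}
In both cases, $a\ge0$ on $V$ if and only if $\qq_I\ge0$ on $H^1_0(I)$ for every chord $I$.
\end{lem}
\begin{proof}
Sufficiency follows from \eqref{sos} and density. Conversely, let $\qq_I(\psi)<0$ for a real $\psi\in C_c^\infty(I)$. Let $\chi(z)\not\equiv0$ be a bump function with small support around the base point of $I$.

In Case I, put $\phi=\chi\psi$ and choose a unit vector $\xi$ orthogonal to $e$ and $e_3$. With $\phi_\varepsilon=\varepsilon\phi\sin(\xi\cdot x/\varepsilon)$, the field $w=(\xi\cdot\nabla\phi_\varepsilon)e_3-(\partial_3\phi_\varepsilon)\xi$ belongs to $V$. It differs from $\phi\cos(\xi\cdot x/\varepsilon)e_3$ by $O(\varepsilon)$, and the same holds after applying $\partial_e$. Hence
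\[
a(w)\to\tfrac12\int(\lambda_0m^2|\partial_e\phi|^2-g\bar\rho'\phi^2)<0 .
\]

In Case II, choose $\psi_1\in H^1_0(I)$ with $\psi_1'=c\psi^\circ$, and $\psi_2=\kappa\br\psi$. For $(w_1,w_2,\theta,w_3)=(\psi_1,0,\psi_2,\psi)$ the integrand of \eqref{R} vanishes on $I$, so the integrand of $a$ has negative integral over $I$. This persists when $(\psi_1,\psi_2)$ is replaced by a close $C_c^\infty(I)$ approximation in $H^1\times L^2$. Take
\[
w=\big(\chi\psi_1\cos(x_2/\varepsilon),\ \varepsilon(\chi\psi_2-\psi\partial_3\chi)\sin(x_2/\varepsilon),\ \chi\psi\cos(x_2/\varepsilon)\big).
\]
Then $\theta=\chi\psi_2\cos(x_2/\varepsilon)+O(\varepsilon)$ and $\partial_1w_2=O(\varepsilon)$. So $a(w)<0$ for small $\varepsilon$.
\end{proof}

Lemma \ref{red} proves Theorem \ref{T1}(1). For Theorem \ref{T3}(1), note that $\qq_I$ is positive definite if $S\le0$. Let $S>0$, rescale $I$ to $(-1,1)$, and put $\vartheta=\frac12|I|\sqrt{S/\beta}$. The lowest eigenvalue of $\qq_I$ is continuous and strictly decreasing in $|I|$, and it is positive for small $|I|$. So we must find the least $\vartheta>0$ for which $\qq_I$ has a kernel.

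An odd kernel element is a multiple of $\sin\vartheta r$ and requires $\sin\vartheta=0$. An even one is a multiple of $\cos\vartheta r-\cos\vartheta$ and requires \eqref{root}. If $T>0$, equation \eqref{root} has exactly one root in $(0,\pi)$, and it lies in $(\pi/2,\pi)$. If $T\le0$ it has none, because $S-T>|T|$ and $\tan\vartheta>\vartheta$ on $(0,\pi/2)$. This proves Theorem \ref{T3}(1).

\subsection{Proof of Theorem \ref{T1}(2)}

We extend elements of $H^1_0$ by zero. For distributions supported in a fixed ball,
\begin{equation}\label{negP}
\|f\|_{H^{-1}(\R^n)}\lesssim\|\partial_nf\|_{H^{-1}(\R^n)},
\end{equation}
as one sees by testing $\partial_nf$ with a cut-off primitive. In Case I with $|m|\ge\mC$, \eqref{sos} and Poincar\'e's inequality give $\|(w_1,w_2)\|_{L^2}^2\lesssim a(w)$. Since $\partial_3w_3=-\partial_1w_1-\partial_2w_2$, we obtain
\begin{equation}\label{weak}
\|(w,\partial_3w_3)\|^2_{H^{-1}(\R^3)}\lesssim a(w)\qquad(w\in V).
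\end{equation}

Let $\eta=\int_0^tu$ and $Q_0=\lambda_0m\partial_eN_0-g\varrho_0e_3$. Then \eqref{lin} is equivalent to
\begin{equation}\label{disp}
(\bar\rho\eta_{tt},v)+d(\eta_t,v)+a(\eta,v)=(Q_0,v)\qquad(v\in V).
\end{equation}
By Galerkin's method, or as in \cite[Section 3.2]{JJ15}, this problem is well posed for all $u_0\in V\cap H^2$ and $Q_0\in L^2$. Moreover $\|u_t(0)\|_{L^2}\lesssim\mathcal I:=\|u_0\|_{H^2}+\|Q_0\|_{L^2}$. Differentiate \eqref{disp} in $t$ and test with $u_t$ and with $u$. With $E=(\bar\rho u_t,u_t)+a(u)$, this gives
\[
E'+2d(u_t)=0,\qquad \big((\bar\rho u_t,u)+\tfrac12d(u)\big)'+a(u)=(\bar\rho u_t,u_t).
\]
Since $a\ge0$, it follows that
\begin{equation}\label{ub}
\sup_t\big(E+d(u)\big)+\int_0^\infty\big(d(u_t)+E\big)\,dt\lesssim\mathcal I^2 .
\end{equation}
As $E$ is nonincreasing and integrable, $\|u_t\|_{L^2}\to0$.

Suppose $Q_0\in C_c^\infty$. Testing \eqref{disp} with $u$ and using \eqref{weak}, we get
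\[
a(\eta)+2\int_0^td(u)\le(\bar\rho u_0,u_0)+C\|Q_0\|_{H^1}a(\eta)^{1/2}.
\]
Hence $u\in H^1(0,\infty;H^1)$, and $u\to0$ in $H^1$. By \eqref{ub} and density, the same holds for every $Q_0\in L^2$.

Now assume that $N=m\partial_e\eta$ is bounded in $L^2$ for all data $(\varrho_0,0,0)$. The uniform boundedness principle gives $\|\eta(t)\|_{L^2}\le C\|\varrho_0\|_{L^2}$. Introduce the form
\begin{equation}\label{bs}
b_s(w,v)=s^2(\bar\rho w,v)+s\,d(w,v)+a(w,v).
\end{equation}
For $s>0$, the field $w=s\int_0^\infty e^{-st}\eta\,dt$ satisfies $b_s(w,v)=-g(\varrho_0,v_3)$ for $v\in V$. In particular $b_s(w)\le C\|\varrho_0\|^2_{L^2}$. The Cauchy--Schwarz inequality yields $|(\varrho_0,v_3)|^2\le C\|\varrho_0\|_{L^2}^2b_s(v)$. Taking $\varrho_0=v_3$ and $s\to0$, we find $\|v_3\|_{L^2}^2\le Ca(v)$ on $V$. Then the supremum in \eqref{mc} is smaller than $m^2$, a contradiction. \hfill$\Box$

\section{Proof of Theorems \ref{T2} and \ref{T3}(2)}\label{S4}

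We treat both models together. In Case II, everything involving $q$, $h$ or the divergence constraint is to be omitted. We call the equilibrium \emph{admissible} if it satisfies the stability hypothesis of Theorem \ref{T2}(2) or of Theorem \ref{T3}(2). We call it \emph{subcritical} if $a$ takes a negative value on $V$. The form $b_s$ is defined by \eqref{bs}, now for complex $s$.

\subsection{A scale of spaces adapted to the field}

Write $\Omega=\{z+re: z\in D,\ r_-(z)<r<r_+(z)\}$, and let $B$ be the unit ball.

\begin{lem}
There is a smooth diffeomorphism $\Phi:\bar\Omega\to\bar B$ that maps the chords to the chords of $B$ parallel to $e_1$.
\end{lem}
\begin{proof}
Let $r_0=(r_++r_-)/2$ and $\varpi=(r_+-r_-)^2/4$. At a boundary point where $e$ is tangent, a defining function $\varphi$ of $\Omega$ has $\partial_r^2\varphi\neq0$ and $\nabla_z\varphi\ne0$. By Malgrange's preparation theorem, $\varphi$ is there a nonvanishing multiple of a monic quadratic polynomial in $r$ with smooth coefficients. This polynomial is $(r-r_0)^2-\varpi$. Hence $r_0,\varpi\in C^\infty(\bar D)$, and $\varpi$ is a defining function of the convex domain $D$. Choose a diffeomorphism $\Gamma$ of $\bar D$ onto the closed unit disc, and set
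\[
\Phi(z+re)=\Big((r-r_0)\sqrt{(1-|\Gamma|^2)/\varpi},\ \Gamma(z)\Big).\qedhere
\]
\end{proof}

Let $\mathcal O_n$ be the space of polynomials of degree $\le n$ that are orthogonal in $L^2(B)$ to all lower degrees, and let $\Pi_n$ be the projection onto it. For $k\in\R$, the space $\HH^k$ has the norm
\[
\|f\|_k^2=\sum_{n\ge0}(n+1)^{2k}\|\Pi_nf\|_{L^2(B)}^2 .
\]
The projection $S^4\to\bar B$ onto the first three coordinates carries surface measure to a multiple of Lebesgue measure. It identifies $\mathcal O_n$ with the spherical harmonics of degree $n$ that are invariant under rotations of the last two coordinates. So $\HH^k$ is the invariant part of $H^k(S^4)$. We shall use the following facts.
\begin{enumerate}
\item[(a)] For integers $k\ge0$, $H^k(B)\subset\HH^k$, and Moser's product and composition inequalities hold in $\HH^k\cap L^\infty$.
\item[(b)] $\|f\|_1^2\sim\int_B(|f|^2+|x\times\nabla f|^2+(1-|x|^2)|\nabla f|^2)$. Hence every smooth vector field tangent to $\partial B$ maps $\HH^1$ into $L^2$.
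\item[(c)] The classical $L^2$ Markov inequality $\|\nabla P\|_0\le Cn^2\|P\|_0$ holds for $\deg P\le n$. Hence $\HH^{2k+1}\subset H^k(B)$ for integers $k\ge0$.
\end{enumerate}
An operator $\mathsf T$ on $L^2(B)$ is \emph{almost diagonal} if $\|\Pi_n\mathsf T\Pi_l\|\le C_i(1+|n-l|)^{-i}$ for all $i$. Such operators form a $*$-algebra and are bounded on every $\HH^k$. Multiplication by a smooth function is almost diagonal. Indeed, $\Pi_nP\Pi_l=0$ if $\deg P<|n-l|$, and polynomials approximate a smooth function faster than any power of the degree.

\begin{lem}\label{grade}
Every $W\in H^1_0(B)$ has an expansion $W=\sum_{n\ge1}W_n$ in $H^1_0(B)$ with
\[
\nabla W_n=\Pi_n\nabla W,\qquad W_n\in\mathcal O_{n-1}+\mathcal O_n+\mathcal O_{n+1}.
\]
There is an almost diagonal operator $\mathsf G$ with $W=\mathsf G\partial_1W$ for all such $W$.
\end{lem}
\begin{proof}
Let $E_n$ consist of the polynomials $(1-|x|^2)P$, $\deg P\le n-1$, that are orthogonal to all polynomials of degree $\le n-2$. Integration by parts shows that $\partial_iE_n\subset\mathcal O_n$. The $E_n$ span all polynomial multiples of $1-|x|^2$, and these are dense in $H^1_0(B)$. This gives the expansion, with $W_n\in E_n$.

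Define $\mathsf G\partial_1W=W$ on $\bigoplus_n\partial_1E_n$, and $\mathsf G=0$ on its orthogonal complement. This operator is bounded by Poincar\'e's inequality, and it maps $\mathcal O_n$ into $E_n$.
\end{proof}

For functions on $\Omega$ we put $\|f\|_k=\|f\circ\Phi^{-1}\|_k$. To $w\in H^1_0(\Omega)^3$ we associate its Piola transform $W\in H^1_0(B)^3$, given by $w=\det(\nabla\Phi)(\nabla\Phi)^{-1}W\circ\Phi$. Then $\dv w=\det(\nabla\Phi)(\dv W)\circ\Phi$. Set
\[
[w]_k=\|\nabla W\|_k,\qquad Uw=(\partial_1W,\dv W).
\]
By (a), (c) and Poincar\'e's inequality, $n\|W_n\|_0\lesssim\|\nabla W_n\|_0\lesssim n^2\|\partial_1W_n\|_0$. Therefore, for all real $k$,
\begin{equation}\label{norms}
[w]_k\sim\|(w,\nabla w)\|_k,\qquad \|w\|_{k+1}+\|Uw\|_k\lesssim[w]_k\lesssim\|Uw\|_{k+2}.
\end{equation}
For a sequence $\omega=(\omega_n)$, let $\omega f=\sum\omega_n\Pi_nf$, and let $\tilde\omega w$ be the field with Piola transform $\sum\omega_nW_n$. By Lemma \ref{grade}, $\tilde\omega$ acts as $\omega$ on $\nabla W$ and on $Uw$. In particular it preserves $V$. We write $\mathsf D^k$ for $\tilde\omega$ when $\omega_n=(n+1)^k$.

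\begin{lem}\label{comm}
Let $k\ge0$, $\omega_n=\min\{n+1,n_1\}^k$, $w\in V$ and $v=\tilde\omega w$. Put $\mathcal E=b_s(w,\tilde\omega^2w)-s\,d(v)-a(v)$. Then, uniformly in $n_1\ge1$ and $s$,
\begin{align}
|\mathcal E|&\lesssim|s|[w]_{k-1/2}^2+|s|^2[w]_{k-1}^2+\|Uw\|_{k-1/2}^2,\label{c1}\\
|\re\mathcal E|&\lesssim|s|[w]_{k-1/2}^2+|s|^2[w]_{k-1}^2+\|Uw\|_{k-1}^2.\label{c2}
\end{align}
\end{lem}
\begin{proof}
The form $a$ involves only $w$, $\partial_ew$ and $\dv w$. By Lemma \ref{grade}, it can be written as $(\mathsf TX,X)_{L^2(B)}$ with $X=Uw$ and $\mathsf T$ self-adjoint and almost diagonal. The same holds for $d$ with $X=\nabla W$. Put $X_n=\Pi_nX$. Then
\[
(\mathsf TX,\omega^2X)-(\mathsf T\omega X,\omega X)=\sum_{n,l}\omega_l(\omega_l-\omega_n)(\mathsf TX_n,X_l).
\]
By symmetry, the real part of this sum is $\frac12\sum(\omega_l-\omega_n)^2\re(\mathsf TX_n,X_l)$. We have $|\omega_l-\omega_n|\lesssim(1+|n-l|)^{k+2}(n+1)^{k-1}$. So the sum is $O(\|X\|_{k-1/2}^2)$ and its real part is $O(\|X\|_{k-1}^2)$. Finally, $|(\bar\rho w,\tilde\omega^2w)|\lesssim\|w\|_k\|\tilde\omega^2w\|_{-k}\lesssim[w]_{k-1}^2$ by \eqref{norms}.
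\end{proof}

Let $\mathcal B_0$ be a bounded right inverse of $\dv$, from mean-zero functions in $L^2(B)$ to $H^1_0(B)^3$ (Bogovski\u\i's operator \cite{Ga}). Then $H\mapsto\sum_n(\mathcal B_0\Pi_nH)_n$ is a right inverse that respects the grading. Transporting it to $\Omega$, we obtain an operator $\mathcal B$ with values in $H^1_0$ such that
\begin{equation}\label{bog}
\dv\mathcal Bh=h,\qquad[\mathcal Bh]_k\lesssim\|h\|_k\qquad\Big(\int h=0,\ k\in\R\Big).
\end{equation}
We normalize pressures so that $q\circ\Phi^{-1}$ has mean zero. By duality,
\begin{equation}\label{pres}
\|q\|_k\lesssim\sup_{v\in H^1_0}|(q,\dv v)|/[v]_{-k}.
\end{equation}

\subsection{Compactness at the threshold}

The next proposition replaces the coercivity that is available above the threshold.

\begin{pro}\label{compact}
For an admissible equilibrium, the set $\{Uw: w\in V,\ a(w)\le1\}$ is relatively compact in $\HH^{-1}$. Consequently, for $w\in V$, $k>1$ and $\varepsilon>0$,
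\begin{equation}\label{KN}
\|Uw\|_{-1}^2\lesssim a(w),\qquad\|Uw\|_{-1}^2\le\varepsilon a(w)+C_{\varepsilon,k}\|Uw\|_{-k}^2 .
\end{equation}
\end{pro}
\begin{proof}
Inequalities \eqref{KN} follow from the first assertion by homogeneity, because the high-degree tails of a compact set are uniformly small.

Below, ``bounded'' means bounded uniformly over $a(w)\le1$, and $\equiv$ means equality up to a term bounded in $L^2$. Let $\qq_z$ be the form on the chord over $z$. Let $\mathcal C$ be the set of $z\in D$ where $\qq_z$ has a kernel. It is compact, since short chords are coercive. Fix $\chi\in C_c^\infty(D)$ equal to $1$ near $\mathcal C$.

We shall use the following remark. Let $\chi_1\in C_c^\infty(D)$, and let $b$ be smooth on $\{z\in D,\ r_-\le r\le r_+\}$. Then
\begin{equation}\label{avg}
\Big\|\chi_1\int_{r_-}^{r_+}b\phi\,dr\Big\|_{H^1(\R^2)}\lesssim\|\phi\|_1\lesssim\|\phi\|_{H^1},\qquad\|\chi_1Ab\|_{-1}\lesssim\|\chi_1A\|_{H^{-1}(\R^2)},
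\end{equation}
for all $\phi$ on $\Omega$ and $A=A(z)$. For the first bound, substitute $r=r_-+\sigma(r_+-r_-)$. Derivatives in $z$ at fixed $\sigma$ are tangent to $\partial\Omega$, so (b) applies. The second bound follows by duality.

\emph{Step 1: reduction to amplitudes.} In Case I, let $\psi_1(z,\cdot)$ be the normalized first Dirichlet eigenfunction of $\qq_z$. In Case II, let $\psi_1,\psi_2$ be the lowest odd and the lowest even eigenfunction. All these eigenvalues are simple in their class. For the even class, the second eigenvalue is at least $9\pi^2\beta/|I|^2-S$. The first is smaller, as is seen by testing with a mean-zero combination of the first two even Dirichlet cosines.

So the $\psi_i$ can be chosen real and smooth in $(z,r)$. Since $\qq_z\ge0$, the form $\qq_z$ is $H^1_0$-coercive on their orthogonal complement, locally uniformly in $D$. It is coercive on all of $H^1_0$ away from $\mathcal C$. With $A_i(z)=\int w_3\psi_i\,dr$, \eqref{sos} gives
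\begin{equation}\label{amp}
w_3\equiv\chi\sum A_i\psi_i,\qquad\partial_ew_3\equiv\chi\sum A_i\partial_r\psi_i .
\end{equation}
Also $\mathcal R(w)\le1$. In Case I this gives $(w_1,w_2)\equiv0$ and $\partial_e(w_1,w_2)\equiv0$. In Case II it gives
\begin{equation}\label{rest}
w_2\equiv0,\qquad\partial_1w_2\equiv0,\qquad\theta\equiv\kappa\br{w_3},\qquad\partial_1w_1\equiv cw_3^\circ .
\end{equation}
In both cases $Uw\equiv\chi\sum A_ib_i$ with fixed smooth $b_i$. Bounded sets of $L^2$ are relatively compact in $\HH^{-1}$. By \eqref{avg}, it thus suffices to prove that $\chi A$ ranges over a relatively compact subset of $H^{-1}(\R^2)$, where $A$ is any of the $A_i$. We write $\psi$ for the corresponding $\psi_i$.

\emph{Step 2: a vertical derivative.} We claim that $w_3$ and $\partial_3w_3$ are bounded in $H^{-1}(\R^3)$. In Case I this is \eqref{weak}. In Case II, let $\Sigma=\int w_3\,dx_1$. By \eqref{rest},
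\[
(\partial_3-\kappa)\Sigma=\int(\theta-\kappa\br{w_3})\,dx_1-\partial_2\int w_2\,dx_1
\]
is bounded in $H^{-1}(\R^2)$. So is $\Sigma$, by \eqref{negP} with an integrating factor. Since $\br{w_3}\equiv\chi\Sigma/(r_+-r_-)$, \eqref{avg} shows that $\theta$ is bounded in $H^{-1}(\R^3)$. The claim follows from $\partial_3w_3=\theta-\partial_2w_2$ and \eqref{negP}.

Let $\tau=e_3-(e\cdot e_3)e$, so that $\partial_3=\tau\cdot\nabla_z+(e\cdot e_3)\partial_r$. Then $\tau\cdot\nabla A=\int(\psi\partial_3w_3+w_3\partial_3\psi)\,dr$. Therefore
\begin{equation}\label{tauA}
A\ \text{ and }\ \tau\cdot\nabla A\ \text{ are bounded in }H^{-1}_{\rm loc}(D).
\end{equation}

\emph{Step 3: the effect of the wall.} We find a relatively closed set $\mathcal K\subset D$ such that $A$ is bounded in $H^{-1/2}_{\rm loc}(D\setminus\mathcal K)$. It will be empty if $\tau=0$, and it will contain no segment parallel to $\tau$ otherwise. In Case II we take $\mathcal K=\mathcal C$. Off this set $A$ is locally bounded in $L^2$, and there is no vertical segment in it by hypothesis.

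In Case I, the zero extension of $\partial_ew$ is divergence free in $\R^3$. Hence $\int\partial_ew\cdot\nabla\phi=0$ for every $\phi\in H^1(\Omega)$, with no boundary condition on $\phi$. Put $b=\chi\partial_r\psi$. By Step 1,
\[
\Big|\int Ab\,\partial_3\phi\Big|\lesssim\|\phi\|_{H^1}.
\]
Let $\varphi\in H^{1/2}(\R^2)$ be supported in a fixed compact subset of $D$. Choose $\phi$ with trace $\varphi$ on $r=r_+$, trace $0$ on $r=r_-$, and $\|\phi\|_{H^1}\lesssim\|\varphi\|_{H^{1/2}}$. With $\nu=e\cdot e_3-\tau\cdot\nabla r_+$, integration by parts gives
\[
\int Ab\,\partial_3\phi=\int_D\nu A\,b(z,r_+)\varphi\,dz-\int(b\,\tau\cdot\nabla A+A\partial_3b)\phi .
\]
The last integral is $O(\|\phi\|_{H^1})$, by \eqref{avg} and \eqref{tauA}. Moreover, $\partial_r\psi(z,r_+)\ne0$ by uniqueness for ordinary differential equations, and $\chi$ may equal $1$ on any prescribed compact set. So $\nu A$ is bounded in $H^{-1/2}_{\rm loc}(D)$.

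Take $\mathcal K=\{\nu=0\}$. If $\tau=0$, then $\nu=\pm1$. Otherwise $\tau\cdot\nabla\nu=-\nabla^2r_+(\tau,\tau)>0$ by convexity. So $\mathcal K$ has the required property.

\emph{Step 4: conclusion.} Consider a sequence with $\chi A^n\rightharpoonup A^\infty$ in $H^{-1}(\R^2)$. We must show that the convergence is strong. This is clear from Step 3 if the compact set $\mathcal K_0=\mathcal K\cap\operatorname{supp}\chi$ is empty. Otherwise, put $f_n=(1-\Delta)^{-1/2}(\chi A^n-A^\infty)$. By \eqref{tauA}, $\tau\cdot\nabla f_n$ is bounded in $L^2(\R^2)$.

Let $\varsigma\in C_c^\infty(\R^2)$ equal $1$ near $\mathcal K_0$, with $0\le\varsigma\le1$. By Step 3, $(1-\varsigma)(\chi A^n-A^\infty)\to0$ in $H^{-1}$. The commutator of $\varsigma$ with $(1-\Delta)^{-1/2}$ is compact from $H^{-1}$ to $L^2$. Hence $(1-\varsigma)f_n\to0$ in $L^2$. Applying this to a second cut-off supported where $\varsigma=1$, we also get $f_n\nabla\varsigma\to0$ in $L^2$.

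Given $\varepsilon>0$, by compactness of $\mathcal K_0$ we can choose $\varsigma$ so that its support contains no segment of length $\varepsilon$ parallel to $\tau$. Poincar\'e's inequality in that direction gives
\[
\|\varsigma f_n\|_{L^2}\le\varepsilon|\tau|^{-1}\|\tau\cdot\nabla(\varsigma f_n)\|_{L^2}\le C\varepsilon+o(1),
\]
with $C$ independent of $\varepsilon$. Thus $f_n\to0$ in $L^2$.
\end{proof}

\subsection{Resolvent estimates}

Let $\mathcal V$ and $\mathcal L$ be the differential operators of the forms $d$ and $a$. For $Z=(\eta,q)$ and a source $\ff=(f,G,h)$ with $\int h=0$, we write $\mathcal PZ=\ff$ for
\begin{equation}\label{P}
\bar\rho\eta_{tt}+\mathcal V\eta_t+\mathcal L\eta+\nabla q=f+\dv G,\qquad\dv\eta=h,\qquad\eta|_{\partial\Omega}=0 .
\end{equation}
In this subsection $\partial_t$ is replaced by $s$, and $Z=(w,q)$. With $s_*=1+|s|$, define
\begin{align*}
|Z|_{k,s}&=s_*[w]_k+\|q\|_k+s_*^k\big(s_*\|w\|_{H^2}+\|q\|_{H^1}+|s|^2\|w\|_{L^2}\big),\\
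|\ff|_{k,s}&=\|(f,G,h,sh)\|_k+s_*^k\big(\|(f,G,h,sh)\|_{H^1}+|s|^2\|h\|_{(H^1)^*}\big).
\end{align*}

In the subcritical case, consider $\min\{b_s(w):w\in V,\ (\bar\rho w,w)=1\}$ for real $s>0$. The minimum is attained, and it is continuous and increasing in $s$. It is negative for small $s$ and positive for large $s$. Its zero $\Lambda$ is the growth rate found in \cite{JJ15}. Thus $b_\Lambda\ge0$ on $V$, and $b_\Lambda(\tilde w,\cdot)=0$ for some real $\tilde w\ne0$.

\begin{pro}\label{res}
Let $k\ge6$ be an integer.
\begin{enumerate}
\item[(1)] In the subcritical case $\tilde w$ and its pressure are smooth. For $\re s=3\Lambda/2$ the resolvent problem has a unique solution, and $|Z|_{k,s}\lesssim|\ff|_{k,s}$.
\item[(2)] In the admissible case it has a unique solution for $\re s>0$, and
\begin{equation}\label{resest}
|Z|_{k,s}\lesssim|\ff|_{k+6,s},\qquad|Z|_{k,s}\lesssim(1+|s|^{-6})|\ff|_{k,s}.
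\end{equation}
\end{enumerate}
\end{pro}
\begin{proof}
By density we may assume that $\ff$ is smooth.

\emph{Step 1: existence and smoothness.} The field $w'=w-\mathcal Bh\in V$ must solve
\[
b_s(w',v)=\ell(v):=(f,v)-(G,\nabla v)-b_s(\mathcal Bh,v)\qquad(v\in V).
\]
Put $\|\ell\|^*_k=\sup_{v\in V}|\ell(v)|/[v]_{-k}$. By \eqref{norms}, \eqref{bog} and \eqref{pres},
\begin{equation}\label{data}
\begin{aligned}
\|\ell\|_k^*&\lesssim\|(f,G)\|_k+s_*\|h\|_k+|s|^2\|h\|_{k-2},\\
\|q\|_k&\lesssim\|(f,G)\|_k+s_*[w]_k+|s|^2[w]_{k-2}.
\end{aligned}
\end{equation}
In the admissible case, $\re(\bar s\,b_s(v))\ge|s|^2d(v)$. In the subcritical case, write $s=\Lambda+\sigma$ and
\[
b_s(v)=\sigma^2(\bar\rho v,v)+\sigma\big(d(v)+2\Lambda(\bar\rho v,v)\big)+b_\Lambda(v),
\]
which gives $\re(\bar\sigma b_s(v))\ge|\sigma|^2d(v)$. The Lax--Milgram lemma provides $w'$, and de Rham's theorem provides $q$.

In every case $a(v)\ge-C\|v\|_{L^2}^2$. Also $|s\,d(v)+a'|\ge|s|d(v)$ whenever $a'\ge0$ and $\re s\ge0$. Hence \eqref{c1} implies
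\[
|s|[\tilde\omega w']_0^2\lesssim\|\ell\|_k^*[\tilde\omega w']_0+s_*[w']_{k-1/2}^2+|s|^2[w']_{k-1}^2 .
\]
Letting $n_1\to\infty$, we find by induction in steps of $1/2$ that $w'$ is smooth. By \eqref{data}, so is $q$. The same argument applies to $\tilde w$. In the limit,
\begin{equation}\label{A}
|s|[w']_k^2\lesssim\|\ell\|_k^*[w']_k+s_*[w']_{k-1/2}^2+|s|^2[w']_{k-1}^2 .
\end{equation}
If $|s|$ is bounded from below, interpolation gives
\begin{equation}\label{A2}
|s|[w']_k\lesssim\|\ell\|_k^*+|s|^{1+k/2}[w']_0 .
\end{equation}

\emph{Step 2: large $|s|$.} Let $\re s\ge0$ and $|s|\ge1$. Smooth solutions of $s\bar\rho u+\mathcal Vu+\nabla q=F$, $\dv u=h_1$, $u|_{\partial\Omega}=0$ satisfy
\begin{equation}\label{FS}
|s|\|u\|_{L^2}+\|u\|_{H^2}+\|q\|_{H^1}\lesssim\|F\|_{L^2}+\|h_1\|_{H^1}+|s|\|h_1\|_{(H^1)^*}.
\end{equation}
For $h_1=0$, and in Case II, testing with $u$ bounds $|s|\|u\|_{L^2}$, and the stationary Stokes or Lam\'e estimate gives the rest. For constant density, the existence of a solution obeying \eqref{FS} for general mean-zero $h_1$ is the theorem of Farwig and Sohr \cite{FS}. Subtracting that solution reduces \eqref{FS} to the case $h_1=0$.

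Apply \eqref{FS} to $u=sw$, with $F=f+\dv G-\mathcal Lw$ and $h_1=sh$. The term $\mathcal Lw$ is absorbed if $|s|\ge R$ with $R$ large. This bounds the part of $|Z|_{k,s}$ that carries the factor $s_*^k$. The other part is bounded by \eqref{A2} and \eqref{data}, together with $|s|\|\cdot\|_{k-2}\lesssim\|\cdot\|_k+|s|^{k/2}\|\cdot\|_0$. Thus $|Z|_{k,s}\lesssim|\ff|_{k,s}$ for $|s|\ge R$.

For $|s|\le R$, by (c) and \eqref{data}, it is enough to estimate $[w']_k$. In the subcritical case $[w']_0\lesssim\|\ell\|_0^*$, and \eqref{A2} completes the proof of (1).

\emph{Step 3: $|s|\le R$ in the admissible case.} We write $w$ for $w'$, and here $k\geq 5/2$ may be a half-integer. Testing with $w$ gives $|s|d(w)\le|\ell(w)|$, and then
\begin{equation}\label{B0}
a(w)+|s|[w]_0^2\lesssim|\ell(w)| .
\end{equation}
Since $a\ge0$, \eqref{c1} and interpolation give
\begin{equation}\label{B1}
|s|[w]_k^2\lesssim|\ell(\mathsf D^{2k}w)|+|s|[w]_0^2+\|Uw\|_{k-1/2}^2 .
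\end{equation}
Next we use \eqref{c2} half a derivative higher. With $v=\mathsf D^{k+1/2}w$, and since $\re s\,d(v)\ge0$,
\begin{equation}\label{B2}
a(v)\lesssim|\ell(\mathsf D^{2k+1}w)|+|s|[w]_k^2+\|Uw\|_{k-1/2}^2 .
\end{equation}
The error terms in \eqref{B1} and \eqref{B2} are both $\|Uw\|^2_{k-1/2}=\|Uv\|^2_{-1}$. Applying \eqref{KN} to $v$ and then to $w$, we get
\[
\|Uw\|_{k-1/2}^2\le\varepsilon a(v)+C_\varepsilon\|Uw\|_{-1}^2\le\varepsilon a(v)+C_\varepsilon' a(w).
\]
Insert \eqref{B0}--\eqref{B2} and take $\varepsilon$ small. By \eqref{norms},
\begin{align*}
[w]_{k-5/2}^2\lesssim\|Uw\|_{k-1/2}^2&\lesssim|\ell(w)|+|\ell(\mathsf D^{2k}w)|+|\ell(\mathsf D^{2k+1}w)|\\
&\lesssim\|\ell\|^*_{k+7/2}[w]_{k-5/2}.
\end{align*}
After renaming the index,
\begin{equation}\label{loss}
[w]_k\lesssim\|\ell\|_{k+6}^*\qquad(k\ge0),
\end{equation}
uniformly in $s$. This is the first estimate in \eqref{resest}.

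For the second, use $[w]_{k-1/2}^2\le\varepsilon[w]_k^2+\varepsilon^{-11}[w]_{k-6}^2$ in \eqref{A}, with $\varepsilon$ a small multiple of $|s|$. With \eqref{loss} at index $k-6$, this gives $[w]_k\lesssim|s|^{-6}\|\ell\|_k^*$.
\end{proof}

\subsection{The nonlinear terms}

For a time interval $I$ and an integer $k\ge6$, let $\mathbb A_k(I)=L^2(I;\HH^k)\cap H^k(I;H^1)$, and
\begin{align*}
\|Z\|_{X_k(I)}&=\|(\eta,\eta_t,\nabla\eta,\nabla\eta_t,q)\|_{\mathbb A_k(I)}+\|\eta_{tt}\|_{H^k(I;L^2)},\\
\|\ff\|_{Y_k(I)}&=\|(f,G,h,h_t)\|_{\mathbb A_k(I)}+\|h_{tt}\|_{H^k(I;(H^1)^*)}.
\end{align*}
Let a hat denote the Laplace transform. By Plancherel's theorem, $\|e^{-\sigma t}Z\|_{X_k(\R)}$ is equivalent to the $L^2$ norm of $|\hat Z(s)|_{k,s}$ on the line $\re s=\sigma$, uniformly for bounded $\sigma\ge0$. The same holds for $Y_k$. Put $I_n=(n-1,n+1)$. By (c), we can fix $k_0\ge6$ so that $X_{k_0}(I_n)\subset C^j(\bar I_n\times\bar\Omega)$.

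Both \eqref{LI} and \eqref{LII} have the form $\mathcal PZ=\mathcal N(Z)$. In Case I, with $\bar\rho$ extended smoothly, $\mathcal N(Z)=(f,G,h)$ is given by
\[
f=g\big(\bar\rho(\zeta_3)-\bar\rho-\bar\rho'\eta_3\big)e_3,\qquad h=\dv\eta+1-J,
\]
\[
G=\mu\nabla\eta_t(\mathcal A^{\rm T}\mathcal A-\mathrm{Id})-q(\mathcal A-\mathrm{Id}).
\]
Here $\int h=0$ because $\eta|_{\partial\Omega}=0$. Piola's identity gives $h_t=\dv((\mathrm{Id}-\mathcal A^{\rm T})\eta_t)$.

In Case II, $f=0$ and $G$ is the second-order Taylor remainder of $\mathbb T\mathcal A$. Indeed, \eqref{LII} is the Eulerian momentum equation composed with $\zeta$ and multiplied by $J$. So its linear part is the Eulerian linearization, whose potential energy is computed in \cite[Section 2.2]{JJ15} and equals $a$.

\begin{lem}\label{moser}
Let $|Z|_n$ denote the norm of $C^3(\bar I_n\times\bar\Omega)$. If $|Z|_n$ and $|Z'|_n$ are small and $\eta=\eta'=0$ on $\partial\Omega$, then on $I_n$
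\begin{equation}\label{tame}
\begin{split}
\|\mathcal N(Z)-\mathcal N(Z')\|_{Y_k}\lesssim{}&(|Z|_n+|Z'|_n)\|Z-Z'\|_{X_k}\\
&+(\|Z\|_{X_k}+\|Z'\|_{X_k})|Z-Z'|_n .
\end{split}
\end{equation}
\end{lem}
\begin{proof}
The quantities $f,G,h,h_t$ are smooth functions of $y$ and of $\mathcal Y=(\eta,\nabla\eta,\nabla\eta_t,q)$ that vanish to second order at $\mathcal Y=0$. Their gradients are functions of the same kind of $(\mathcal Y,\nabla\mathcal Y)$. For the $L^2(I_n;\HH^k)$ norm, apply Moser's inequalities on $S^4$ at each fixed $t$. For the $H^k(I_n;H^1)$ norm, apply them on $I_n$ at each fixed $y$.

Finally, $h_{tt}$ is the divergence of $\partial_t((\mathrm{Id}-\mathcal A^{\rm T})\eta_t)$, which vanishes on $\partial\Omega$. So it suffices to bound this field in $H^k(I_n;L^2)$, and this is done in the same way.
\end{proof}

\subsection{Nonlinear instability}

By Section \ref{S31}, the instability hypotheses of the two theorems mean that the equilibrium is subcritical. Let $\tilde Z=(\tilde w,\tilde q)$ be the smooth growing mode. Put $\sigma=3\Lambda/2$ and $\|\sg\|=\|e^{-\sigma t}\sg\|_{Y_{k_0}(\R)}$. Proposition \ref{res}(1) gives a right inverse $\mathcal S_\sigma$ of $\mathcal P$ with $\|e^{-\sigma t}\mathcal S_\sigma\sg\|_{X_{k_0}(\R)}\lesssim\|\sg\|$.

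For small $\delta>0$, let $Z=\delta e^{\Lambda t}\tilde Z+\mathcal S_\sigma\sg$. Then
\[
\|Z\|_{X_{k_0}(I_n)}\lesssim(\delta+\|\sg\|)e^{\Lambda n}\qquad(n\le0).
\]
Let $\chi(t)$ be a smooth cut-off equal to $1$ for $t\le0$ and to $0$ for $t\ge1/2$. Since $2\Lambda>\sigma$, \eqref{tame} shows that $\sg\mapsto\chi\mathcal N(Z)$ is a contraction on a ball $\|\sg\|\le C\delta^2$. Its fixed point gives a solution on $t\le0$ with the stated bound. Moreover, $\eta_t(\cdot,0)=\delta\Lambda\tilde w+O(\delta^2)\ne0$. \hfill$\Box$

\subsection{Nonlinear stability}

Let the equilibrium be admissible. Put $k_1=k_0+6j+6$ and $K=2k_1-k_0$.

\begin{lem}\label{duh}
Let $\ff\in Y_K(\R)$ be supported in $\bar I_n$. Then \eqref{P} has a solution $Z=\mathcal S\ff$ that vanishes as long as $\ff$ does. For all $l$,
\begin{align*}
\|Z\|_{X_K(I_l)}&\lesssim(1+|l-n|)^6\|\ff\|_{Y_K(I_n)},\\
\|Z\|_{X_{k_0}(I_l)}&\lesssim(1+|l-n|)^{-j}\|\ff\|_{Y_{k_1}(I_n)} .
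\end{align*}
\end{lem}
\begin{proof}
We may take $n=0$. Let $\mathsf R(s)$ be the resolvent, which is holomorphic in $\re s>0$, and let $\hat Z=\mathsf R\hat\ff$. The support property follows from \eqref{resest} and the Paley--Wiener theorem. The first bound follows from the second estimate in \eqref{resest} on the line $\re s=1/(1+|l|)$.

Derivatives in $s$ of the resolvent equation produce sources of the form $(s\bar\rho w,0,0)$, $(\bar\rho w,0,0)$ and $(0,\mu\nabla w+\mu_0\dv w\,\mathrm{Id},0)$, with $\mu_0=0$ in Case I. Their $|\cdot|_{k,s}$ norms are bounded by $|Z|_{k,s}$. So the first estimate in \eqref{resest} gives, by induction,
\[
|(\partial_s^i\mathsf R)\ff|_{k,s}\lesssim|\ff|_{k+6i+6,s}.
\]
Since $t^iZ$ has transform $(-\partial_s)^i\hat Z$, we obtain $\|e^{-\sigma t}t^iZ\|_{X_{k_0}(\R)}\lesssim\|\ff\|_{Y_{k_1}}$ for $i\le j$, uniformly in $0<\sigma\le1$. Let $\sigma\to0$.
\end{proof}

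On the time interval $(-1,\infty)$, define
\begin{align*}
\|Z\|_{\mathbb X}&=\sup_{n\ge0}\big((1+n)^{-6}\|Z\|_{X_K(I_n)}+(1+n)^j\|Z\|_{X_{k_0}(I_n)}\big),\\
\|\sg\|_{\mathbb Y}&=\sum_{n\ge0}\big(\|\sg\|_{Y_K(I_n)}+(1+n)^j\|\sg\|_{Y_{k_1}(I_n)}\big).
\end{align*}
Let $\sg$ vanish for $t<0$. Decompose it by a partition of unity $\chi(t-n)$ subordinate to the $I_n$, and apply Lemma \ref{duh} to each piece. The sum of the solutions is locally finite. This defines $\mathcal S\sg$, which vanishes for $t<0$ and satisfies
\begin{equation}\label{Sb}
\mathcal P\mathcal S\sg=\sg,\qquad\|\mathcal S\sg\|_{\mathbb X}\lesssim\|\sg\|_{\mathbb Y}.
\end{equation}
Since $k_1=(k_0+K)/2$, interpolation gives
\[
\|Z\|_{X_{k_1}(I_n)}\lesssim(1+n)^{(6-j)/2}\|Z\|_{\mathbb X}.
\]
Also $|Z|_n\lesssim(1+n)^{-j}\|Z\|_{\mathbb X}$. The series $\sum(1+n)^{6-j}$ and $\sum(1+n)^{(6-j)/2}$ converge for $j\ge9$. Hence \eqref{tame} yields, for small $Z,Z'\in\mathbb X$,
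\begin{equation}\label{Nb}
\|\mathcal N(Z)-\mathcal N(Z')\|_{\mathbb Y}\lesssim(\|Z\|_{\mathbb X}+\|Z'\|_{\mathbb X})\|Z-Z'\|_{\mathbb X}.
\end{equation}

It remains to insert the data. Take $i_0=K+3$ and a cut-off $\chi_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Put
\[
Z^{\rm a}=\chi_0(t)\Big(\sum_{i\le i_0}\frac{t^i}{i!}\eta^{(i)},\ \sum_{i\le i_0-2}\frac{t^i}{i!}q^{(i)}\Big).
\]
By compatibility, $\eta^{\rm a}=0$ on $\partial\Omega$. Let $f^{\rm a}$ be the residual of $Z^{\rm a}$ in the momentum equation (right side minus left side), and let $h^{\rm a}=1-J^{\rm a}$. At $t=0$, the time derivatives of $f^{\rm a}$ vanish up to order $K+1$, and those of $h^{\rm a}$ up to order $K+3$. Thus $\mathsf r=1_{t>0}(f^{\rm a},0,h^{\rm a})$ belongs to $\mathbb Y$.

Each $\eta^{(i)}$ and $q^{(i)}$ is obtained from the data by finitely many differentiations, smooth substitutions and uniformly elliptic Neumann problems. So, for $n_0$ large and $\delta$ small,
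\[
\|Z^{\rm a}\|_{\mathbb X}+\|\mathsf r\|_{\mathbb Y}\lesssim\|(\eta_0,u_0)\|_{H^{n_0}} .
\]
By \eqref{Sb} and \eqref{Nb}, the map
\[
\sg\mapsto\mathcal N(Z^{\rm a}+\mathcal S\sg)-\mathcal N(Z^{\rm a})+\mathsf r
\]
is a contraction on the set of sources that vanish for $t<0$, have $\int h=0$, and satisfy $\|\sg\|_{\mathbb Y}\le C\|(\eta_0,u_0)\|_{H^{n_0}}$.

At the fixed point, $Z=Z^{\rm a}+\mathcal S\sg$ solves $\mathcal PZ=\mathcal N(Z)$ for $t>0$ and takes the given data. The bound $\|Z\|_{\mathbb X}\lesssim\|(\eta_0,u_0)\|_{H^{n_0}}$ contains \eqref{decay}. Uniqueness of classical solutions follows from the usual $L^2$ estimate for the difference of two solutions in Eulerian variables. This completes the proof of Theorems \ref{T2} and \ref{T3}. \hfill$\Box$

\end{document}
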